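\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,textwidth=6.28in,textheight=8.8in,centering]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\St}{\mathbb S_\theta}
\newcommand{\So}{\mathbb S_\theta^\circ}
\newcommand{\Ch}{\widehat{\mathcal C}_\theta}
\newcommand{\Hh}{\overline{\mathbb R^{n+1}_+}}
\newcommand{\Hm}{\mathcal H}
\newcommand{\Sg}{\mathcal S}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[The capillary Minkowski problem for obtuse angles]
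{The capillary Minkowski problem for obtuse contact angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove sharp partial regularity of the contact line in the capillary
Minkowski problem in $\R^{n+1}_+$ with an obtuse contact angle. For positive
H\"older data, the generalized solution is $C^{2,\beta}$ up to the boundary,
with the prescribed angle, near every point of the contact line outside a
closed set of finite $(n-\frac32)$-dimensional Hausdorff measure. This
exponent cannot be lowered. For surfaces in $\R^3$ with smooth data, the
exceptional set has Minkowski dimension zero. Exceptional points occur for
smooth data in every dimension and at every obtuse angle. We also extend to
obtuse angles, with the same regularity outside a set of finite
$(n-\frac32)$-dimensional measure, the existence theorem for the capillary
dual Orlicz--Minkowski problem between spherical-cap barriers.
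\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper treats the Minkowski problem for capillary hypersurfaces with an
obtuse contact angle. We fix $n\ge2$ and $\theta\in(\pi/2,\pi)$, denote the
last coordinate vector of $\R^{n+1}$ by $E_{n+1}$, and put
\[
 a=-\cot\theta>0,\qquad e=-E_{n+1},\qquad
 \St=\{\nu\in\mathbb S^n:\nu_{n+1}\ge\cos\theta\}.
\]
The cap $\St$, whose interior we denote by $\So$, is the Gauss image of any
strictly convex hypersurface in $\Hh=\{x_{n+1}\ge0\}$ that meets
$\R^n=\{x_{n+1}=0\}$ at the angle $\theta$. The basic example is the unit cap
$\mathcal C_\theta$, with position vector $\xi=\nu+\cos\theta\,e$ and support
function $l=1-\cos\theta\,\nu_{n+1}$. It encloses a convex body $\Ch$.
For a positive function $f$ on $\St$, the capillary Minkowski problem is
\begin{equation}\label{eq:problem}
 \begin{cases}
 \det(\nabla^2h+h\sigma)=f&\text{in }\St,\\
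 \nabla_\mu h=\cot\theta\,h&\text{on }\partial\St,
 \end{cases}
\end{equation}
with $\nabla^2h+h\sigma>0$. Here $\sigma$ is the round metric and $\mu$ is the
outer conormal. The hypersurface $X=\nabla h+h\nu$ has Gauss curvature $1/f$,
and the Robin condition says that $X_{n+1}=0$ on $\partial\St$. In the dual
Orlicz--Minkowski problem the first equation is replaced by
\begin{equation}\label{eq:orlicz}
 \phi(h)G(X)\det(\nabla^2h+h\sigma)=f .
\end{equation}

For closed hypersurfaces, the regularity theory of the Minkowski problem can
be found in \cite{Caf90a,Caf90b,CY,Nir}. Problem~\eqref{eq:problem} was posed
by Mei--Wang--Weng~\cite{MWWMinkowski}, who solved it for contact angles at
most $\pi/2$. For acute angles, the $L_p$ problem was studied
in~\cite{HI,MWWLp}, the $L_p$ dual problem in~\cite{Gao,HHY}, and
equation~\eqref{eq:orlicz} by Gao~\cite{GaoOrlicz}. For flow methods see
also~\cite{HHI,MW}. The $C^2$ estimates in this theory use the convexity of
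the Gauss image, which fails for $\theta>\pi/2$. The obtuse case is singled
out as open in \cite[Section 1.2]{MWWLp}.

In affine charts, the obtuse problem is a transport problem from the
complement of a convex set. For domains with convex holes, boundary
$C^{1,\beta}$ estimates are due to Andriyanova--Chen~\cite{AC}, and planar
Sobolev estimates to Mooney--Rakshit~\cite{MR}. Interior partial regularity
for nonconvex domains was proved by Figalli--Kim~\cite{FK}, and the dimension
of the interior singular set was recently estimated in~\cite{CLLLW}. At the
boundary, Chen--Figalli~\cite{CF} proved an $\eps$-regularity theorem. They
pointed out the difficulty of verifying its hypotheses at almost every
boundary point. We verify them on the contact line outside a set of optimal
dimension.

\subsection{Generalized solutions and the main results}
Let $K\subset\Hh$ be a convex body whose \emph{base} $F=K\cap\R^n$ has
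$n$-dimensional volume $|F|>0$. We call $K$ a \emph{generalized solution}
of~\eqref{eq:problem} if its surface area measure is
\begin{equation}\label{eq:weak}
 S_K=f\one_{\St}\,\dd\sigma+|F|\,\delta_e .
\end{equation}
By Minkowski's theorem \cite[Chapter 8]{Sch}, such a body exists if and only if
\begin{equation}\label{eq:balance}
 \int_{\St}f\nu_i\,\dd\sigma=0\quad(1\le i\le n),\qquad
 \int_{\St}f\nu_{n+1}\,\dd\sigma>0,
\end{equation}
and it is unique up to horizontal translations. A classical solution encloses
a generalized one. The whole question is therefore the regularity of $K$.

Let $\Sigma$ be the closure of $\partial K\cap\{x_{n+1}>0\}$. The boundary
$\partial F$ of $F$ in $\R^n$ is the \emph{contact line}. A point of
$\partial F$ is a \emph{corner} if $F$ has more than one outer unit normal
there. It is \emph{regular} if, near it, $\Sigma$ is a $C^2$ hypersurface with
boundary whose second fundamental form is positive definite. The remaining
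points form a closed set $\Sg\subset\partial F$.

\begin{theorem}\label{thm:main}
Let $\theta\in(\pi/2,\pi)$ and $\alpha\in(0,1)$, and let $f\in C^\alpha(\St)$
be positive and satisfy~\eqref{eq:balance}. Let $h$ be the support function
of the generalized solution. The following hold for some $\beta>0$.
\begin{enumerate}
\item[(i)] $h\in C^{1,\beta}(\St)\cap C^{2,\alpha}_{\rm loc}(\So)$, the first
equation in~\eqref{eq:problem} holds in $\So$, and $\Sigma=X(\St)$.
\item[(ii)] $\Hm^{n-3/2}(\Sg)<\infty$.
\item[(iii)] Near each point of $\partial F\setminus\Sg$, the hypersurface
$\Sigma$ is $C^{2,\beta}$ up to the boundary and has contact angle $\theta$.
Near the corresponding normal, $h$ is $C^{2,\beta}$ up to $\partial\St$ and
satisfies the Robin condition. Both are smooth there if $f$ is smooth.
\item[(iv)] A point $x\in\partial F$ with outer unit normal $\omega\in\R^n$ is
regular if, for some $c>0$ and $0<s<2+2/n$,
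\begin{equation}\label{eq:criterion}
 h_F(\omega+p)-\langle x,\omega+p\rangle\ge c|p|^s
 \qquad\text{for all small }p\perp\omega .
\end{equation}
In particular, \eqref{eq:problem} has a classical solution whenever
$\partial F$ is $C^{1,\gamma}$ with $\gamma>\frac n{n+2}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The contact line has dimension $n-1$, so its regular points form an open dense
subset of full measure. Above the supporting plane, $\Sigma$ can fail to be
$C^2$ only on $X(\partial\St)\setminus\partial F$. This set is $\Hm^n$-null
by~\eqref{eq:weak}, and it is empty when $F$ has no corners, by
Lemma~\ref{lem:cones}(c). We do not study it further.
\end{remark}

For surfaces with smooth data, the singular set is much smaller.

\begin{theorem}\label{thm:surface}
Let $n=2$ and $f\in C^\infty(\St)$ in Theorem~\ref{thm:main}. Then $\Sg$ has
upper Minkowski dimension zero. More precisely, if $\Sg$ is infinite, the
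$N$-th longest component of $\partial F\setminus\Sg$ has length $O(N^{-k})$
for every $k$.
\end{theorem}

The next result shows that both dimension bounds are optimal.

\begin{theorem}\label{thm:examples}
Let $n\ge2$ and $\theta\in(\pi/2,\pi)$.
\begin{enumerate}
\item[(i)] Every $n$-dimensional convex body $F\subset\R^n$ with
$h_F\in C^\infty(\mathbb S^{n-1})$ is the base of a generalized solution with
positive $f\in C^\infty(\St)$. There are such data for which
$\Hm^{n-2}(\Sg)>0$ and $\Sg$ is uncountable. For these data
\eqref{eq:balance} holds and \eqref{eq:problem} has no classical solution.
\item[(ii)] For every $d<n-\frac32$ there is a positive H\"older function $f$
satisfying~\eqref{eq:balance} for which $\dim_{\Hm}\Sg>d$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $n\ge3$ and smooth $f$, the largest possible dimension of $\Sg$ lies
between $n-2$ and $n-\frac32$. We do not determine it.
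\end{remark}

Since Theorem~\ref{thm:main} needs only H\"older data, it also applies when
the curvature depends on the position. This gives an obtuse counterpart of the
existence statement in \cite[Theorem 1.2]{GaoOrlicz}.

\begin{theorem}\label{thm:orlicz}
Let $\theta\in(\pi/2,\pi)$, and let $f\in C^\infty(\St)$,
$\phi\in C^\infty((0,\infty))$ and $G\in C^\infty(\Hh\setminus\{0\})$ be
positive. Suppose that for some $0<s_-<s_+$,
\begin{equation}\label{eq:barriers}
 s_-^n\phi(s_-l)G(s_-\xi)\ge f\ge s_+^n\phi(s_+l)G(s_+\xi)\qquad\text{on }\St .
\end{equation}
Then there is a convex body $K$ with $s_-\Ch\subset K\subset s_+\Ch$ and
$h\in C^{1,\beta}(\St)$ that satisfies~\eqref{eq:weak} with $f$ replaced by
$f/(\phi(h)G(X))$. The function $h$ is smooth in $\So$ and
solves~\eqref{eq:orlicz} there. Assertions \textup{(ii)--(iv)} of
Theorem~\ref{thm:main} hold for this problem, with $C^\infty$ regularity at
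regular points.
\end{theorem}

\begin{remark}
If $\phi(s)=s^{1-p}$ and $G(X)=|X|^{q-n-1}$ with $p>q$, then
\eqref{eq:barriers} holds for every positive $f$ and suitable $s_\pm$. Thus
Theorem~\ref{thm:orlicz} covers the $L_p$ dual problem of~\cite{Gao,HHY} at
obtuse angles.
\end{remark}

\subsection{Outline of the proof}
Although $\St$ is not convex, its complement is. Caffarelli's argument with
centered sections~\cite{Caf92} therefore gives a $C^{1,\beta}$ estimate, as
in~\cite{AC}. Moreover, $h$ is monotone in the vertical direction. We use this
to show that its sections at the contact line are comparable to vertical
cylinders, however eccentric they are. One number $\kappa(t)$ then measures
how curved $\partial\St$ looks in the section of height $t$.

If $\kappa(t)$ stays small at a point that is not a corner, a blow-up can be
reflected to an entire solution of $\det D^2w=1$, and~\cite{CF} gives
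regularity. At all other points, the normal of $F$ turns quickly at
arbitrarily small scales. A covering argument then yields the exponent
$n-\frac32$. It is related to the cap coverings of~\cite{ELR} and to the use
of sections in~\cite{Mooney}.

For surfaces, the slope of $\Sigma$ satisfies a closed equation in the
horizontal normal and the height. We attach disjoint subsolutions to distinct
regular arcs and show that most of them are very small, in the manner of the
Denjoy--Carleman--Ahlfors theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Monge--Amp\`ere equation}
Equations for convex functions are understood in the Alexandrov sense. We use
the following standard facts; see~\cite{Fig} and the references indicated.
\begin{enumerate}
\item[(M1)] If $w$ is convex on a bounded convex domain $T\subset\R^n$ and
vanishes on $\partial T$, then
$|w(y)|^n\le C(n)(\diam T)^{n-1}\dist(y,\partial T)\,|\partial w(T)|$.
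\item[(M2)] If $\det D^2w\ge\lambda>0$ on a convex domain $T$ and
$\operatorname{osc}_Tw\le t$, then $|T|^2\le C(n)t^n/\lambda$.
\item[(M3)] If $\det D^2w$ lies between positive constants in a ball, then a
contact set of $w$ with a supporting plane is a point or has no extreme point
in the open ball~\cite{Caf90a}. Strictly convex solutions with positive
$C^\alpha$ right-hand side are locally $C^{2,\alpha}$~\cite{Caf90b}. Entire
solutions of $\det D^2w=1$ are quadratic polynomials.
\item[(M4)] Let $w$ be convex and Lipschitz on $\R^n$, and let
$\partial w(\R^n)$ have interior points. For $y\in\R^n$ and $t>0$ there is an
affine $\ell$ with $\ell(y)=w(y)+t$ such that the \emph{centered section}
$T=\{w<\ell\}$ is bounded and has centroid $y$~\cite{Caf92}. The centroid
divides each chord through it in a ratio at most $n$. Hence $\ell-w\le(n+1)t$.
\end{enumerate}
Write $y=(y',y_n)$ and $B_r^+=B_r\cap\{y_n>0\}$. The next statement is a
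special case of \cite[Theorem 2.2]{CF}.

\begin{theorem}[Chen--Figalli]\label{thm:CF}
For $\alpha\in(0,1)$ there are $\eta,\beta>0$ with the following property. Let
$P\in C^2(\R^{n-1})$ satisfy $P(0)=0$ and $DP(0)=0$. Let
$\mathcal D_1,\mathcal D_2$ be domains with
\[
 \{y_n>P\}\cap B_{1/2}\subset\mathcal D_1\subset\{y_n>P\}\cap B_2,\qquad
 B^+_{1/2}\subset\mathcal D_2\subset B_2^+ .
\]
Let $u$ be convex, let $\partial u(\mathcal D_1)\subset B_2$, and suppose that
$Du$ pushes $g\one_{\mathcal D_1}$ forward to $\one_{\mathcal D_2}$. If
\[
 \|P\|_{C^2(B_2)}+\|g-1\|_{C^\alpha(\overline{\mathcal D_1})}
 +\|u-\tfrac12|y|^2\|_{L^\infty(\mathcal D_1)}\le\eta,
\]
then $u\in C^{2,\beta}(\overline{\mathcal D_1\cap B_r})$ for some $r>0$.
\end{theorem}

\subsection{Charts and normal cones}
In the rest of this section, $K$ satisfies~\eqref{eq:weak} with $f$ measurable
and bounded between positive constants. Here and in Section~\ref{sec:sections},
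the constants $c,C$ depend only on $n$, $\theta$ and these bounds.

Extend $h$ homogeneously of degree one, and let $v$ be its restriction to
$\omega+\omega^\perp$ for a unit vector $\omega$. Then $\partial v(\zeta)$ is
the orthogonal projection to $\omega^\perp$ of the face of $K$ with normal
$\zeta$. Away from the direction $e$, the Monge--Amp\`ere measure of $v$
therefore has density $(f\one_{\St})(\zeta/|\zeta|)\,|\zeta|^{-n-2}$. For
horizontal $\omega$ we use the coordinates
\[
 \zeta=\omega+y'+(y_n-a)E_{n+1},\qquad y'\in\omega^\perp\cap\R^n\cong\R^{n-1},
\]
and speak of the \emph{chart at $\omega$}. In this chart,
\begin{equation}\label{eq:chart}
 \det D^2v=g\one_\Omega\ \text{ in }\R^n,\qquad
 \Omega=\{y_n>\Gamma(y')\},\qquad \Gamma=a-a\sqrt{1+|y'|^2},
\end{equation}
where $g=f|\zeta|^{-n-2}$. We have $g\le C$ in $\Omega$, $g\ge c$ in
$\Omega\cap B_3$, $|D^2\Gamma|\le a$ and $-\frac a2|y'|^2\le\Gamma\le0$. The
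complement of $\Omega$ is strictly convex. Since $K\subset\Hh$, the function
$v$ is nondecreasing in $y_n$.

Let $N(x)$ be the normal cone of $K$ at $x$. The unit vectors outside $\So$
generate the convex cone
$\mathcal N=\{(\zeta',\zeta_{n+1}):\zeta_{n+1}\le-a|\zeta'|\}$.

\begin{lemma}\label{lem:cones}
\textup{(a)} Every point of $\Sigma$ has a normal in $\St$.

\textup{(b)} If $x\in\partial K$ and $N(x)$ is not a single ray, then
$N(x)\subset\mathcal N$.

\textup{(c)} If $x\in\partial F$ is not a corner and $\omega$ is the outer
unit normal of $F$ at $x$, then $N(x)$ is generated by $e$ and
$\omega-aE_{n+1}$.
\end{lemma}

\begin{proof}
The cone $N(x)$ is pointed, so it is generated by its extreme rays. The unit
vectors on these rays are extreme normal vectors of $K$. They lie in
$\operatorname{supp}S_K=\St\cup\{e\}$ by \cite[Theorem 4.5.3]{Sch}. If
$x_{n+1}>0$, then $e\notin N(x)$. This gives (a) for such points, and for all
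of $\Sigma$ by taking limits.

If $N(x)$ is not a ray, (M3) excludes an extreme ray through $\So$. All
extreme rays then lie in $\mathcal N$, which proves (b).

In (c), the horizontal part of any vector of $N(x)$ is a nonnegative multiple
of $\omega$. The cone $N(x)$ contains $e$ and a vector of $\St$, and it lies
in $\mathcal N$ by (b). The assertion follows.
\end{proof}

By (b), $h$ is strictly convex in charts over $\So$, and $X_{n+1}>0$ there.
Caffarelli's interior theory gives $h\in C^{1,\beta}_{\rm loc}(\So)$, and
$h\in C^{2,\alpha}_{\rm loc}(\So)$ if $f\in C^\alpha$.

\subsection{H\"older continuity of the gradient}

\begin{lemma}\label{lem:C1}
There is $\eps>0$, depending only on $n$, $\theta$ and the bounds for $f$,
with the following property. In each chart there is $r_0\in(0,1)$ such that
for $y_0\in\overline\Omega\cap\overline{B_1}$ and $|p|\le r_0$, the difference
$d(p)=v(y_0+p)+v(y_0-p)-2v(y_0)$ satisfies
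\begin{equation}\label{eq:decay}
 d(p/2)\le(\tfrac12-\eps)\,d(p).
\end{equation}
Consequently, each $\nu\in\St$ is a normal at exactly one point $X(\nu)$, and
$X$ is H\"older continuous on $\St$.
\end{lemma}

\begin{proof}
Let $T$ be a centered section of height $t$ at a point of
$\overline\Omega\cap\overline{B_2}$. Then $T\subset B_3$ for all small $t$,
uniformly in the center. Otherwise (M4) and a limit would show that $v$ is
affine on a segment with midpoint in $\overline\Omega$. By
Lemma~\ref{lem:cones}(b) this segment lies in $\R^n\setminus\Omega$, which
contradicts the strict convexity of that set. Some half-space through the
centroid lies in $\overline\Omega$ and contains a fixed fraction of $T$.
Thus (M2) gives
\begin{equation}\label{eq:volT}
 |T|\le Ct^{n/2}.
\end{equation}

Changing the sign of $p$, we may assume that
$[y_0,y_0+p]\subset\overline\Omega$. Suppose that \eqref{eq:decay} fails, so
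that $d=d(p)>0$. Subtract an affine function of $s$ from $v(y_0+sp)$ to obtain
a convex function $\psi$ with $\psi(0)=\psi(1)=0$ and $\psi(-1)=d$. Since
$\psi(\frac12)\le0$ and $\psi(-\frac12)\le\frac d2$, we have
$\psi(\frac12)>-\eps d$ and $\psi(-\frac12)>(\frac12-\eps)d$. By convexity,
\[
 -2\eps d\le\psi\le0\ \text{ on }[0,1],\qquad
 \psi(-s)\ge(s-2\eps)d\ \text{ for }0\le s\le\tfrac12 .
\]

Let $s_1=1/(2n+1)$, and let $T=\{v<\ell\}$ be the centered section at
$y_0+s_1p$ of height $t=\sqrt\eps\,d$. This height is small if $r_0$ is small.
Write $(\ell-v)(y_0+sp)=t\lambda(s)-\psi(s)$ with $\lambda$ affine. Then
$\lambda\le n+1$ on $[0,1]$ and $\lambda(s_1)\ge1-2\sqrt\eps\ge\frac12$, so
$|\lambda'|\le C$. The lower bound for $\psi(-s)$ now shows that the chord
$(s_-,s_+)$ of $T$ on this line satisfies $s_-\ge-C\sqrt\eps\ge-s_1$. By (M4),
$s_+\le s_1+2ns_1=1$. Hence $\lambda(s_+)=\psi(s_+)/t\le0$, so $\lambda$ is
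decreasing and $(\ell-v)(y_0)=t\lambda(0)\ge t/2$.

On the other hand, $y_0$ divides the chord in the ratio
$|s_-|/s_+\le C\sqrt\eps$. After normalizing $T$ by John's lemma, (M1) and
\eqref{eq:volT} give
\[
 (t/2)^n\le C\sqrt\eps\,|T|^2\le C\sqrt\eps\,t^n .
\]
This is false for small $\eps$, so \eqref{eq:decay} holds.

Iteration gives $d(p)=O(|p|^{1+\beta})$, uniformly in $y_0$. Thus $v$ is
differentiable on $\overline\Omega\cap\overline{B_1}$ and $Dv$ is H\"older
continuous there. Finitely many charts cover a neighborhood of $\partial\St$.
\end{proof}

\section{Sections at the contact line and a regularity criterion}
\label{sec:sections}

From now on $f\in C^\alpha(\St)$. In this section $x_0\in\partial F$ is not a
corner. We translate so that $x_0=0$ and use the chart at the normal $\omega$
of $F$ at $x_0$. By Lemma~\ref{lem:cones}(c),
\[
 v\ge0,\qquad \{v=0\}=\{y'=0,\ y_n\le0\}.
\]
The convex sets $\{v\le t,\ y_n\ge0\}$ therefore shrink to $\{0\}$ as $t\to0$.
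Choose $t_0>0$ so that they lie in $B_{r_0}$ for $t\le t_0$. Define
\begin{gather*}
 Z_t=\{y':v(y',0)\le t\},\qquad L_t=\max\{y_n:v(y)\le t\},\\
 Q_t=(Z_t-Z_t)\times[-L_t,L_t],\qquad
 \kappa(t)=\frac{(\diam Z_t)^2}{L_t}.
\end{gather*}
The sets $Q_t$ increase with $t$, and $Q_t\subset2Q_{t/2}$ by convexity.

\begin{lemma}\label{lem:sections}
There are $c,C>0$ and $\delta\in(0,1)$, independent of $x_0$, such that for
$0<t\le\tau\le t_0$:
\begin{enumerate}
\item[(a)] $ct^{n/2}\le|Q_t|\le Ct^{n/2}$;
\item[(b)] $cQ_t\subset\{v\le t\}$ and $\{v\le t,\ y_n\ge-L_t\}\subset2Q_t$;
\item[(c)] $Q_{t/4}\subset(1-c)Q_t$;
\item[(d)] $Q_\tau\subset C(\tau/t)^{1-\delta}Q_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By monotonicity in $y_n$, the set $\{v\le t,\ y_n\ge0\}$ projects onto $Z_t$.
Let $b=(b',L_t)$ be a highest point of this set. The set contains the cone
with base $Z_t$ and apex $b$, so (M2) gives the upper bound in (a). If
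$v(y)\le t$ and $y_n\ge-L_t$, then $(y+b)/2$ belongs to the same set. Hence
$y'\in2Z_t-Z_t\subset2(Z_t-Z_t)$, which is the second inclusion in (b).

Consider the tilted function
\[
 w=v-\frac t{2L_t}y_n-\frac t2,\qquad T=\{w<0\}.
\]
We have $w(0)=-t/2$, while $w\ge0$ on both planes $y_n=\pm L_t$. So $T$ lies
between these planes, $v<t$ on $T$, and $T\subset2Q_t$. For $y\in T$ put
$m(y)=\sup\{s:y+sQ_t\subset T\}\le2$. Normalizing $Q_t$ and applying (M1), we
obtain
\[
 |w(y)|^n\le C\,m(y)\,|Q_t|^2 .
\]
The choice $y=0$ gives the lower bound in (a). If $v(y)\le t/4$ and $y_n\ge0$,
then $w(y)\le-t/4$, and the upper bound in (a) gives
\[
 y+cQ_t\subset\{v\le t\}.
\]
For $y=0$ this completes (b). It also shows that
$Z_{t/4}+c(Z_t-Z_t)\subset Z_t$ and $L_{t/4}+cL_t\le L_t$. Comparing widths,
we get (c).

Finally, let $v(p)\le\tau$ and $p_n\ge0$. Then $p\in Q_\tau$, so
$v(\pm cp)\le\tau$ by (b). By~\eqref{eq:decay} at $y_0=0$,
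\[
 v(2^{-k}cp)\le2(\tfrac12-\eps)^k\tau .
\]
Define $\delta$ by $(\frac12-\eps)^{1-\delta}=\frac12$, and take the least $k$
for which the right side is at most $t$. Then
$2^k\le C(\tau/t)^{1-\delta}$, and (d) follows.
\end{proof}

\begin{proposition}\label{prop:regular}
There is $\eps_0>0$, independent of $x_0$, such that if
$\limsup_{t\to0}\kappa(t)<\eps_0$, then $x_0$ is regular and the conclusions of
Theorem~\ref{thm:main}\textup{(iii)} hold near $x_0$.
\end{proposition}

\begin{proof}
\emph{Step 1: growth of $v$ in $\overline\Omega$.}
Let $8a\eps_0\le1$, and choose $t_1\le t_0$ with $\kappa\le\eps_0$ on
$(0,t_1]$. The set $U=4Q_{t_1}$ is a neighborhood of $0$. We claim that
\begin{equation}\label{eq:growth}
 y\in C\max\{1,v(y)/t\}^{1-\delta}\,Q_t
 \qquad\text{for }y\in\overline\Omega\cap U,\quad t\le t_1 .
\end{equation}
For $y\ne0$, let $\tau$ be the smallest of the numbers $2^{-k}t_1$, $k\ge0$,
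with $y\in4Q_\tau$. Then $y\notin4Q_{\tau/2}\supset2Q_\tau$, and
\[
 y_n\ge-\tfrac a2|y'|^2\ge-8a\kappa(\tau)L_\tau\ge-L_\tau .
\]
Lemma~\ref{lem:sections}(b) gives $v(y)>\tau$, and (d) gives~\eqref{eq:growth}.

\smallskip\noindent\emph{Step 2: localization of the gradient.}
For each neighborhood $U'$ of $0$ there is $\rho>0$ such that
\begin{equation}\label{eq:onto}
 \emptyset\ne\{y\in\overline\Omega:Dv(y)=x\}\subset U'
 \qquad\text{for all }x\in\overline{B_\rho^+}.
\end{equation}
Indeed, $F$ has no normal at $0$ orthogonal to $\omega$. Its projection along
$\omega$ is therefore a neighborhood of $0$ in $\R^{n-1}$, and the projection
of $K$ contains a closed half-ball centered at $0$. For $x$ in this half-ball,
let $\hat x\in\Sigma$ be the point of $K$ over $x$ with the largest
$\omega$-coordinate. This coordinate is a bounded, concave, upper
semicontinuous function on the half-ball, and it vanishes at $0$. Hence
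$\hat x\to0$ as $x\to0$.

By Lemma~\ref{lem:cones}, $\hat x$ has normals in $\St$, and all of them tend
to the direction of $\omega-aE_{n+1}$ as $x\to0$. For small $x$ they correspond
exactly to the points $y\in\overline\Omega$ with $Dv(y)=x$. This
proves~\eqref{eq:onto}.

\smallskip\noindent\emph{Step 3: blow-up.}
We show that, for small $\eps_0$, $v$ is $C^{2,\beta}$ near $0$ in
$\overline\Omega$. Suppose that this fails at a sequence of non-corner points
with $\limsup\kappa<1/j$. At the $j$-th point take $t=t_j$ so small that
$4^jt\le t_1$, $\kappa(t)\le1/j$ and $\diam Q_t\le1/j$. By John's lemma and
Lemma~\ref{lem:sections}(a), there is a positive definite matrix
$M=\operatorname{diag}(M',M_n)$ with
\[
 MB_c\subset Q_t\subset MB_C,\qquad(\det M)^2g(0)=t^n .
\]
By Lemma~\ref{lem:sections}(d), $t\|M^{-1}\|\to0$ as $t\to0$ at a fixed point.
We may therefore also require that $tM^{-1}B_j\subset B_\rho$, where $\rho$ is
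given by~\eqref{eq:onto} with $U'=U$.

Put $v_j(y)=v(My)/t$. Then
\[
 \det D^2v_j=g_j\one_{\Omega_j},\qquad\Omega_j=\{y_n>\Gamma_j(y')\},
\]
where $g_j\to1$ in $C^\alpha$ on bounded sets and
$|D^2\Gamma_j|\le a\|M'\|^2/M_n\le C/j$. By Lemma~\ref{lem:sections}(b) and
(c), $0\le v_j\le4^k$ on the ball of radius $c(1-c)^{-k}$ for $k\le j$. A
subsequence converges locally uniformly to a convex function $w\ge0$. It
vanishes at $0$, is nondecreasing in $y_n$, and satisfies
$\det D^2w=\one_{\{y_n>0\}}$.

Let $x\in\overline{B_R^+}$ and $j>R$. By~\eqref{eq:onto}, $x=Dv_j(y)$ for some
$y\in\overline{\Omega_j}$, and \eqref{eq:growth} applies to every such $y$.
Since $v_j(y)\le\langle x,y\rangle\le R|y|$, we get
\begin{equation}\label{eq:bounded}
 |y|\le C\max\{1,R|y|\}^{1-\delta},\qquad\text{and so}\qquad|y|\le C_R .
\end{equation}
In the limit, every $x$ with $x_n\ge0$ is a subgradient of $w$ at some point
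of $\{y_n\ge0\}$. As $\partial w(\{y_n=0\})$ is a null set, almost every such
$x$ is a subgradient at a point of $\{y_n>0\}$.

The function $\bar w(y)=w(y',|y_n|)$ is convex, and almost every $x\in\R^n$ is
a subgradient of $\bar w$ at a point off $\{y_n=0\}$. The slopes attained at
two different points form a null set. Hence $\partial\bar w(\{y_n=0\})$ is
null, and $\det D^2\bar w=1$ in $\R^n$. By (M3), $\bar w$ is a quadratic form,
and it is even in $y_n$. After a fixed unimodular change of variables of the
same block form, $w=\frac12|y|^2$ in $\{y_n\ge0\}$.

By monotonicity, $\partial w(y)=\{y\}$ also when $y_n=0$. Therefore
$Dv_j(y)-y\to0$ uniformly on bounded subsets of $\overline{\Omega_j}$. Set
\[
 \mathcal D_1=\Omega_j\cap B_1,\qquad
 \mathcal D_2=Dv_j(\mathcal D_1)\cup B^+_{1/2}.
\]
For large $j$ we have $\mathcal D_2\subset B_2^+$. By~\eqref{eq:bounded},
each point of $B^+_{1/2}$ has a preimage in $\overline{\Omega_j}\cap B_1$.
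Since $Dv_j(\partial\Omega_j)$ is null, $Dv_j$ pushes $g_j\one_{\mathcal D_1}$
forward to $\one_{\mathcal D_2}$. Theorem~\ref{thm:CF} now applies for large
$j$, a contradiction.

\smallskip\noindent\emph{Step 4: the boundary condition.}
Now $\det D^2v=g>0$ up to the boundary near $0$. So $Dv$ is a $C^1$
diffeomorphism from a neighborhood of $0$ in $\overline\Omega$ onto its image.
By~\eqref{eq:onto}, this image is a neighborhood of $0$ in $\{x_n\ge0\}$.
Boundary points near $0$ are thus mapped to boundary points, that is,
$\partial_nv=0$ on $\partial\Omega$ near $0$. This is the Robin condition.

Near $x_0$, the hypersurface $\Sigma$ is the graph of $-v^*$ over a half-ball,
where $v^*$ is the Legendre transform. So $\Sigma$ is $C^{2,\beta}$ there,
with positive curvature and contact angle $\theta$. The condition
$\partial_nv=0$ is oblique. Higher regularity follows by differentiation and
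linear Schauder theory \cite[Section 6.7]{GT}. This also applies if $g$ is a
smooth function of $(y,v,Dv)$.
\end{proof}

\section{The size of the singular set}\label{sec:size}

For $x\in\partial F$ and $\zeta\in\R^n$, put
\[
 D_x(\zeta)=h_F(\zeta)-\langle x,\zeta\rangle\ge0 .
\]
In the setting of Section~\ref{sec:sections}, the inclusion $F\subset K$ gives
\begin{equation}\label{eq:Dv}
 D_{x_0}(\omega+y')\le v(y',0).
\end{equation}
Constants may now depend on $F$ and $f$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) was proved in Section~\ref{sec:prelim}.

If \eqref{eq:criterion} holds, then $x$ is not a corner, and \eqref{eq:Dv}
gives $\diam Z_t=O(t^{1/s})$. By Lemma~\ref{lem:sections}(a),
\[
 \kappa(t)\le C(\diam Z_t)^{n+1}t^{-n/2}=O\bigl(t^{(n+1)/s-n/2}\bigr)\to0 .
\]
So Proposition~\ref{prop:regular} applies. At a regular point,
\eqref{eq:criterion} holds with $s=2$, and this proves (iii). If
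$\partial F\in C^{1,\gamma}$, then \eqref{eq:criterion} holds everywhere with
$s=1+1/\gamma$. For $\gamma>n/(n+2)$, each vector of $\partial\St$ is then the
normal at a regular point, so $h$ is a classical solution. This proves (iv).

We turn to (ii). Let $\Sg_1$ be the set of $x\in\partial F$ with the following
property: there is an outer unit normal $\omega$ at $x$ such that, for
arbitrarily small $t$,
\begin{equation}\label{eq:S1}
 D_x(\omega\pm p)\le t\qquad\text{for some }p\perp\omega\text{ with }|p|=t^{1/3}.
\end{equation}
Every corner lies in $\Sg_1$, as one sees by taking $\omega$ to bisect two
normals. Put $\Sg_2=\Sg\setminus\Sg_1$.

\smallskip\noindent\emph{Case 1: the set $\Sg_1$.}
Place the origin in the interior of $F$, and let $\gamma_F$ be the gauge of
$F$. Given~\eqref{eq:S1}, set $\zeta_\pm=(\omega\pm p)/h_F(\omega\pm p)$. Then
\[
 \gamma_F\ge\langle\zeta_\pm,\cdot\rangle,\qquad
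 \langle\zeta_\pm,x\rangle\ge1-Ct,\qquad|\zeta_+-\zeta_-|\ge ct^{1/3}.
\]
Let $b$ have the direction of $\zeta_+-\zeta_-$ and length $r=C_0t^{2/3}$,
where $C_0$ is large and fixed. Then
\[
 \gamma_F(x+b)+\gamma_F(x-b)-2\gamma_F(x)\ge(cC_0-C)t\ge cr^{3/2}.
\]
A convex function $u\ge0$ with $u(x)=0$ satisfies
\[
 \Delta u\bigl(\overline{B_{2r}(x)}\bigr)\ge\frac1{2r}\int_{\partial B_{2r}(x)}u
 \ge cr^{n-2}\sup_{B_r(x)}u .
\]
Subtracting a supporting function from $\gamma_F$, we obtain
$\Delta\gamma_F(\overline{B_{2r}(x)})\ge cr^{n-1/2}$. By homogeneity, the same
bound holds for the dilates $s\overline{B_{2r}(x)}$ with $1\le s\le2$. At least
$c/r$ of these are disjoint. The finite measure
\[
 \mathfrak m(A)=\Delta\gamma_F\bigl(\{sx':x'\in A,\ \tfrac12\le s\le3\}\bigr),
 \qquad A\subset\partial F,
\]
therefore satisfies $\mathfrak m(\partial F\cap B_{Cr}(x))\ge cr^{n-3/2}$ for
arbitrarily small $r$. The Vitali covering lemma gives
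$\Hm^{n-3/2}(\Sg_1)\le C\mathfrak m(\partial F)$.

\smallskip\noindent\emph{Case 2: the set $\Sg_2$.}
Fix a small $\tau>0$. Let $x\in\Sg_2$ have normal $\omega_x$. By
Proposition~\ref{prop:regular}, $\kappa(t)\ge\eps_0/2$ for arbitrarily small
$t$. Choose such a $t=t_x\le\tau$, so small that \eqref{eq:S1} fails for it.
By Lemma~\ref{lem:sections}(a), (b), John's lemma and~\eqref{eq:Dv}, there is a
centered ellipsoid $\mathcal E_x\subset\omega_x^\perp\cap\R^n$, with semiaxes
$\ell_1\ge\dots\ge\ell_{n-1}$, such that $D_x\le t$ on
$\omega_x+\mathcal E_x$ and
\begin{equation}\label{eq:axes}
 \ell_1^2P\ge ct^{n/2},\qquad\ell_1\le t^{1/3},\qquad
 \text{where }P=\ell_1\cdots\ell_{n-1}.
\end{equation}
Define the cylinders
\[
 W_x=\{p+s\omega_x:p\in\tfrac12\mathcal E_x,\ |s|\le\tfrac12\},\qquad
 V_x=\omega_x+\tfrac12W_x\subset B_2 .
\]
By homogeneity, $D_x\le\frac32t_x$ on $\omega_x+W_x$.

Group the points according to the dyadic size of $t_x$. Starting with the
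largest size, successively choose maximal disjoint families of the sets $V_x$.
We obtain countably many disjoint sets $V_i=V_{x_i}$ such that every $V_x$
meets some $V_i$ with $t_x\le2t_i$. In particular, $\sum_iP_i\le C$.

Let $\zeta\in V_x\cap V_i$ with $t_x\le2t_i$. Since
$D_{x_i}-D_x=\langle x-x_i,\cdot\rangle$, every $\eta\in\frac12W_i$ satisfies
\[
 \langle x-x_i,\eta\rangle\le D_{x_i}(\zeta+\eta)+D_x(\zeta)\le5t_i .
\]
We drop the index $i$ from $t$, $\ell_k$ and $P$. The point $x$ lies in a box
centered at $x_i$ with sides $Ct/\ell_1,\dots,Ct/\ell_{n-1},Ct$. This box is
covered by $C\ell_1^{n-1}/P$ balls of radius $r=t/\ell_1$. By~\eqref{eq:axes},
\[
 \frac{\ell_1^{n-1}}P\,r^{n-3/2}
 =\frac{t^n}{\ell_1^4P}\Bigl(\frac{\ell_1^3}t\Bigr)^{3/2}\le CP .
\]
Also $\ell_1^{n+1}\ge ct^{n/2}$, so $r\le C\tau^{1/2}$. Summing over $i$ and
letting $\tau\to0$, we obtain $\Hm^{n-3/2}(\Sg_2)\le C$.
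\end{proof}

\section{Surfaces with smooth data}\label{sec:surface}

In this section $n=2$ and $f$ is smooth. We identify the normal
$\omega=(\cos s,\sin s)$ with $s\in\mathbb S^1$.

\subsection{An equation for the slope}
Let $H(s,z)$ be the support function of the slice $K\cap\{x_3=z\}$, for small
$z\ge0$. It is continuous, and concave in $z$. Put $q=a-H_z$, which is locally
bounded for $z>0$. The vector $\omega+(q-a)E_3$ is a normal of $K$ at height
$z$, and its direction lies in $\So$ exactly when $q>0$.

By Theorem~\ref{thm:main}(i), the height of the point with this normal is
continuous in $(s,q)$ for $q\ge0$. For $q>0$ it is smooth and has positive
$q$-derivative. Hence $q_+=\max\{q,0\}$ is continuous in $(s,z)$, vanishes at
$z=0$, and is smooth where it is positive. Regarding $f$ as a function of
$(s,q)$, set
\[
 B(s,q)=\int_0^q\frac{f(s,r)\,\dd r}{(1+(r-a)^2)^2},\qquad b=B(s,q_+).
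\]
Let $\nu'$ be the horizontal part of $\nu$. By the coarea formula,
$\int_0^z(H_{ss}+H)\,\dd z'$ is the image under $s$ of the measure
$|\nu'|\,\dd\Hm^2$ on $\Sigma\cap\{0<x_3<z\}$. Since
$|\nu'|\,\dd\sigma=(1+(q-a)^2)^{-2}\,\dd q\,\dd s$, equation~\eqref{eq:weak}
gives
\[
 \int_0^z(H_{ss}+H)\,\dd z'=b(\cdot,z).
\]
Therefore, in the sense of distributions,
\begin{equation}\label{eq:slope}
 b_{zz}+q_{ss}+q=a,\qquad \lim_{z\to0}\frac{b(\cdot,z)}z=\varrho:=h_F''+h_F .
\end{equation}
At the normal of a regular point the limit holds pointwise, and $\varrho>0$ is
the radius of curvature of $\partial F$.

\subsection{Comparison functions}
Let $\Theta(s,\cdot)$ be the inverse of $B(s,\cdot)$. For small nonnegative
functions $u$ define
\[
 \mathcal M[u]=u_{zz}+\partial_s^2\bigl(\Theta(s,u)\bigr)+\Theta(s,u)-a .
\]
Fix $k\ge2$. Solving recursively for Taylor coefficients, we find a polynomial
$b^0=\frac a2z^2+O(z^3)$ in $z$, with coefficients smooth in $s$, such that
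$\mathcal M[b^0]=O(z^k)$. For small $z_0>0$ put $\lambda=z_0^k$,
$\mathcal A=\mathbb S^1\times(0,z_0)$, and
\[
 b^-=b^0+\lambda\Bigl(z+\frac{z^2}{z_0}\Bigr),\qquad
 b^+=b^0+\lambda\Bigl(3z-\frac{z^2}{z_0}\Bigr),\qquad q^\pm=\Theta(s,b^\pm).
\]
In $\mathcal A$ we have $\lambda z<b^-<b^+$ and
$\mathcal M[b^\pm]=\mp2\lambda/z_0+O(\lambda)$. Thus
$\mathcal M[b^+]<0<\mathcal M[b^-]$ for small $z_0$. Constants below may depend
on $k$, but not on $z_0$. All level sets are taken in $\mathcal A$.

\begin{lemma}\label{lem:kato}
Choose one of the two signs, and let $\mathcal O$ be a union of components of
$\{\pm(b-b^\pm)>0\}$. Then $U=\pm(b-b^\pm)\one_{\mathcal O}$ and
$V=\pm(q-q^\pm)\one_{\mathcal O}$ satisfy
\begin{equation}\label{eq:kato}
 U_{zz}+V_{ss}+V\ge0\qquad\text{in }\mathcal A .
\end{equation}
If $z_0$ is small, every component of $\{b<b^-\}$ contains points with $z$
arbitrarily close to $z_0$.
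\end{lemma}

\begin{proof}
The inequality is local. In $\mathcal O$, its left side equals
$\mp\mathcal M[b^\pm]>0$ by~\eqref{eq:slope}. At a point of
$\partial\mathcal O\cap\mathcal A$ we have $b=b^\pm>0$. Near such a point,
$b-b^\pm$ and $q-q^\pm$ are smooth and have the same sign. If $u$ is a smooth
function of one variable and $J$ is a union of components of $\{u>0\}$, then
$(u\one_J)''\ge u''\one_J$. Applying this on vertical and horizontal lines
proves~\eqref{eq:kato}.

The regular points have full measure in $\partial F$, so their normals do not
lie in a closed half-circle. Fix finitely many of these normals that divide
$\mathbb S^1$ into intervals shorter than $\pi$. On the vertical lines over
them, $b\ge cz>b^-$ if $z_0$ is small. A component $\mathcal O$ of $\{b<b^-\}$
therefore lies over one of these intervals. Let $s_*$ be its midpoint.
By~\eqref{eq:kato}, the function
\[
 m(z)=\int U(s,z)\cos(s-s_*)\,\dd s
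\]
is convex. It is nonnegative, tends to $0$ as $z\to0$, and is positive
somewhere. Hence it stays positive from there up to $z_0$.
\end{proof}

\subsection{Counting the regular arcs}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
By Theorem~\ref{thm:main}, $\Hm^1(\Sg)=0$. We may assume that
$\partial F\setminus\Sg$ has infinitely many components
$\Lambda_1,\Lambda_2,\dots$, ordered by decreasing length. Let $I_i$ be the
interval of normals of $\Lambda_i$. Let $\mathcal O_i$ be the union of those
components of $\{b>b^+\}$ that contain a segment $\{s\}\times(0,z')$ with
$s\in I_i$ and $z'>0$.

We claim that the sets $\mathcal O_i$ are disjoint. Otherwise, a simple
polygonal arc in $\{b>b^+\}$ joins points $(s,0)$ and $(s',0)$ with $s\in I_i$,
$s'\in I_j$ and $i\ne j$. It cuts off a region of $\mathcal A$ that stays away
from $z=z_0$. The base of this region is one of the two intervals $J$ between
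$s$ and $s'$. By Lemma~\ref{lem:kato}, the region meets no component of
$\{b<b^-\}$. Thus $b\ge\lambda z$ there, and \eqref{eq:slope} gives
$h_F''+h_F\ge\lambda$ in $J$. Then \eqref{eq:criterion} holds with exponent $2$
at every point with a normal in $J$. All these points are regular, so
$\Lambda_i=\Lambda_j$. This contradiction proves the claim.

Let $N$ be large and $z_0=N^{-1/3}$. For some $i\le N$ we have
$|\mathcal O_i|\le2\pi z_0/N=2\pi z_0^4$. Let $U,V$ correspond to
$\mathcal O_i$ in Lemma~\ref{lem:kato}. The function $U$ is locally Lipschitz
in $\mathcal A$, and $V=\Theta(s,b^++U)-\Theta(s,b^+)$. Hence
\[
 0\le U\le C,\qquad 0\le V\le CU,\qquad V_s=\Theta_b(s,b^++U)\,U_s+O(U).
\]
So \eqref{eq:kato} makes $U$ a subsolution of a uniformly elliptic equation in
divergence form with bounded coefficients. For discs in $\mathcal A$ of radius
$r=z_0/(4k)$, the local maximum principle \cite[Theorem 8.17]{GT} gives
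\[
 \sup_{B_{r/2}}U\le Cr^{-1}\|U\|_{L^2(B_r)}
 \le Cr^{-1}|\mathcal O_i|^{1/2}\sup_{B_r}U\le Cz_0\sup_{B_r}U .
\]
Applying this $k$ times, we find that $U\le Cz_0^k$ on $\{z=z_0/2\}$.

The function $m(z)=\int U\,\dd s$ satisfies $m''\ge-Cm$ and $m(0^+)=0$. The
maximum principle on the short interval $(0,z_0/2)$ gives
$m(z)\le Cz_0^{k-1}z$. If $s\in I_i$ and $\varrho(s)>3\lambda$, then
$U(s,z)/z\to\varrho(s)-3\lambda$ as $z\to0$. By Fatou's lemma,
\[
 \Hm^1(\Lambda_N)\le\Hm^1(\Lambda_i)=\int_{I_i}\varrho\,\dd s
 \le6\pi\lambda+Cz_0^{k-1}\le CN^{-(k-1)/3}.
\]
Since $k$ is arbitrary, this is the asserted decay. Removing
$\Lambda_1,\dots,\Lambda_N$ from $\partial F$ leaves at most $N$ arcs or
points that cover $\Sg$. Their total length is
$\sum_{j>N}\Hm^1(\Lambda_j)=O(N^{-k})$ for every $k$. So $\Sg$ has upper
Minkowski dimension zero.
\end{proof}

\section{The dual Orlicz--Minkowski problem}\label{sec:orlicz}

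\begin{proof}[Proof of Theorem~\ref{thm:orlicz}]
We minimize, between the barriers, the functional that decreases along the
flow in~\cite{GaoOrlicz}. Modify $G$ inside $\frac12s_-\Ch$ so that it is
continuous on $\Hh$, and let $\Phi$ be a primitive of $1/\phi$. For
$u\in C(\St)$ with $s_-l\le u\le s_+l$, put
\[
 K[u]=\{x\in\Hh:\langle x,\nu\rangle\le u(\nu)\text{ for all }\nu\in\St\},\qquad
 \mathcal J(u)=\int_{\St}f\Phi(u)\,\dd\sigma-\int_{K[u]}G\,\dd x .
\]
Then $s_-\Ch\subset K[u]\subset s_+\Ch$. Replacing $u$ by the support function
of $K[u]$ preserves the constraints and the body, and does not increase
$\mathcal J$. Blaschke's selection theorem therefore gives a minimizer $h$
that is the support function of $K=K[h]$ on $\St$.

The body $K$ is a Wulff shape, so $S_K$ is concentrated on $\St\cup\{e\}$
\cite[Section 7.5]{Sch}. For a Borel set $A\subset\St$, let $\mathfrak m(A)$ be
the integral of $G$ over the part of $\partial K$ having a normal in $A$. This
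part does not meet $\frac12s_-\Ch$. The variation formula for radial functions
of Wulff shapes \cite[Section 4]{HLYZ}, applied about an interior point of
$K$, gives
\[
 \frac{\dd}{\dd\tau}\Big|_{\tau=0}\int_{K[h+\tau\psi]}G\,\dd x
 =\int_{\St}\psi\,\dd\mathfrak m,\qquad\psi\in C(\St).
\]
Let $\dd\mathfrak m_0=f\,\dd\sigma/\phi(h)$. One-sided variations show that
\[
 \mathfrak m\le\mathfrak m_0\ \text{ on }\{h<s_+l\},\qquad
 \mathfrak m\ge\mathfrak m_0\ \text{ on }\{h>s_-l\}.
\]

If $h(\nu)=s_+l(\nu)$, the face of $K$ with normal $\nu$ is the single point
$s_+\xi$. On this contact set, \eqref{eq:barriers} gives
$\mathfrak m=s_+^nG(s_+\xi)\,\dd\sigma\le\mathfrak m_0$. If $h(\nu)=s_-l(\nu)$,
the face contains $s_-\xi$. On this contact set,
$\mathfrak m\ge s_-^nG(s_-\xi)\,\dd\sigma\ge\mathfrak m_0$. Hence
$\mathfrak m=\mathfrak m_0$ on $\St$.

It follows that $K$ satisfies~\eqref{eq:weak} with a density between positive
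constants. By Lemma~\ref{lem:C1}, $X$ is H\"older continuous on $\St$. The
density is therefore the H\"older function $f/(\phi(h)G(X))$, and
Theorem~\ref{thm:main} applies. Smoothness in $\So$ and at regular points
follows as in Step~4 of Proposition~\ref{prop:regular}.
\end{proof}

\section{Singular contact lines and sharpness}\label{sec:examples}

\subsection{Bodies with a prescribed base}
Write $A[H]=\nabla^2H+H\sigma$ on $\mathbb S^{n-1}$, and put $A_0=A[h_F]\ge0$.
Suppose that $H\in C^{2,\beta}(\mathbb S^{n-1}\times[0,z_0])$ satisfies
\begin{equation}\label{eq:ansatz}
 H(\cdot,0)=h_F,\qquad H_z(\cdot,0)=a,\qquad
 A[H]>0\ \text{ and }\ H_{zz}<0\ \text{ for }z>0 .
\end{equation}
The functions $H(\cdot,z)$ are the support functions of the slices of a convex
body $K_1$. Its lateral boundary is strictly convex for $z>0$, with normal
direction $\omega+(q-a)E_{n+1}$, where $q=a-H_z>0$. The area elements of this
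boundary and of its Gauss image are
\[
 (1+H_z^2)^{1/2}\det A[H]\,\dd\omega\,\dd z\qquad\text{and}\qquad
 (1+H_z^2)^{-(n+1)/2}(-H_{zz})\,\dd\omega\,\dd z .
\]
Its reciprocal Gauss curvature is therefore
\begin{equation}\label{eq:fR}
 f=\bigl(1+(q-a)^2\bigr)^{(n+2)/2}R,\qquad R=\frac{\det A[H]}{-H_{zz}}.
\end{equation}

Choose a ball in $\{z<z_0\}$ that contains $K_1\cap\{z\le z_0/2\}$ in its
interior. Intersect it with $K_1$, and round the new edge by a regularized
maximum of the two squared gauges about a common interior point. Near that
edge, both squared gauges have positive definite Hessians. The resulting body
$K$ agrees with $K_1$ for $z\le z_0/2$. In $\{z>0\}$ its boundary is as regular
as $H$, has positive curvature, and has Gauss image $\So$. Thus $K$
satisfies~\eqref{eq:weak} with base $F$, and \eqref{eq:balance} follows. It
remains to check the regularity of $R$, as a function of $(\omega,q)$, at $q=0$.

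At a regular point, \eqref{eq:criterion} holds with exponent $2$. Hence
\begin{equation}\label{eq:critical}
 \{Dh_F(\omega):\det A_0(\omega)=0\}\subset\Sg .
\end{equation}

We shall use the following bases. Let $\varrho(s)\ge0$ be even and
$\pi$-periodic, and equal to $1$ near the multiples of $\pi/2$. It is the radius
of curvature of a planar convex body symmetric about both axes. Let
$F_\varrho\subset\R^n$ be obtained by rotating this body about the axis $s=0$;
for $n=2$ it is the planar body itself. Its support function has two more
derivatives than $\varrho$. One eigenvalue of $A_0$ is $\varrho(s)$, and the
other $n-2$ are equal to
\[
 \frac1{\sin s}\int_0^s\varrho(r)\cos r\,\dd r>0 .
\]

\subsection{Smooth data}

\begin{proof}[Proof of Theorem~\ref{thm:examples}\textup{(i)}]
The equation $H_{zz}=-\det A[H]$ and the initial values in~\eqref{eq:ansatz}
determine a formal power series in $z$. By Borel's lemma, there is a smooth
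$H$ with these initial values such that $H_{zz}+\det A[H]$ vanishes to infinite
order at $z=0$. Since $a>0$, for small $z$ we have
\[
 A[H]=A_0+az\sigma+O(z^2)\ge\tfrac a2z\sigma,\qquad q_z=-H_{zz}\ge cz^{n-1}.
\]
Thus \eqref{eq:ansatz} holds, and $R-1$ and all its derivatives are $O(z^k)$
for every $k$. Each derivative of $z$ with respect to $(\omega,q)$ is bounded
by a power of $1/z$. So $R-1$ and all its derivatives in $(\omega,q)$ tend to
zero as $q\to0$. By~\eqref{eq:fR}, $f$ is positive and smooth on $\St$.

Now take $F=F_\varrho$, where $\varrho$ is smooth and its zero set in
$[0,\pi/2]$ is a Cantor set. Distinct zeros give distinct points of the planar
boundary. By~\eqref{eq:critical}, $\Sg$ contains uncountably many
$(n-2)$-spheres. By uniqueness of the generalized solution,
\eqref{eq:problem} has no classical solution.
\end{proof}

If $\varrho$ vanishes on an interval, the same construction gives smooth data
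whose contact line has corners.

\subsection{H\"older data}

\begin{proof}[Proof of Theorem~\ref{thm:examples}\textup{(ii)}]
We use the usual construction of large sets of critical values. Let
$\alpha\in(0,1)$, and let $\mathcal Z\subset[\pi/6,\pi/3]$ be a self-similar
Cantor set of dimension $d_0<1$. Fix a smooth function $\chi>0$ on $(0,1)$ that
is flat at both ends. Put $\varrho=0$ on $\mathcal Z$. On each gap
$(s_1,s_1+\ell)$ put
\[
 \varrho(s)=\ell^{1+\alpha}\chi\bigl((s-s_1)/\ell\bigr).
\]
Extend $\varrho$ to a function as above. Then $\varrho\in C^{1,\alpha}$, and
$F=F_\varrho$ has $A_0\in C^{1,\alpha}$.

Between any two points $s,s'\in\mathcal Z$ lies a gap of length at least
$c|s-s'|$. The corresponding points of the planar boundary are therefore at
distance at least $c|s-s'|^{2+\alpha}$. Hence the set on the left
of~\eqref{eq:critical} has dimension at least
\[
 n-2+\frac{d_0}{2+\alpha}.
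\]
This exceeds $d$ if $d_0$ is close to $1$ and $\alpha$ is small.

It remains to realize $F$ with H\"older data. Since $A_0$ has rank at least
$n-2$, we have
\[
 J_0(\omega,z):=\det(A_0+az\sigma)\ge cz .
\]
Let $J(\cdot,z)$ be the mollification of $J_0(\cdot,z)$ by a zonal kernel at
scale $z$. Then $J$ is Lipschitz in $(\omega,z)$, and
\[
 |J-J_0|\le Cz^{1+\alpha},\qquad\|J(\cdot,z)\|_{C^2}\le Cz^{\alpha-1},\qquad
 \|J(\cdot,z)\|_{C^{2,\alpha/2}}\le Cz^{\alpha/2-1}.
\]
Define
\[
 H(\omega,z)=h_F(\omega)+az-\int_0^z(z-r)J(\omega,r)\,\dd r .
\]
Then $H\in C^{2,\alpha/2}$, $-H_{zz}=J=J_0(1+O(z^\alpha))$, and
$A[H]=A_0+az\sigma+O(z^{1+\alpha})$. As $A_0+az\sigma\ge az\sigma$,
\eqref{eq:ansatz} holds for small $z_0$, and $R=1+O(z^\alpha)$.

On $\{z\ge\tau\}$, the $C^{\alpha/2}$ seminorm of $R$ is at most $C\tau^{-2}$.
Together, these two bounds make $R$ H\"older continuous in $(\omega,z)$ up to
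$z=0$. Finally, $q$ is Lipschitz and
$|q(\omega,z)-q(\omega,z')|\ge c|z-z'|^2$. So $z$ is a H\"older function of
$(\omega,q)$. By~\eqref{eq:fR}, $f$ is positive and H\"older continuous
on $\St$.
\end{proof}

\end{document}
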